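\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\ord}{ord}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Fd}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Bord}{\mathfrak{N}}
\newcommand{\Fix}{\mathcal{M}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
We study the largest dimension of a closed manifold carrying an involution whose fixed set has nonbounding components in exactly two dimensions \(j<n\).
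This problem goes back to Pergher and Stong, and has been treated case by case for \(j\leq 4\).
We solve it for every \(j\neq 1,3\), provided that \(n-j\) avoids an explicit set of density zero, which consists of multiples of \(4\).
Some restriction is needed: the formula fails for large \(j\) when \(n-j\geq 4\) is a power of two.
The upper bounds come from evaluating factorial Schur polynomials in the Kosniowski--Stong formula.
\end{abstract}

\title{Involutions with fixed components of two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let \(M\) be a closed smooth manifold of dimension \(m\), equipped with a smooth involution, and write \(F^r\) for the union of the \(r\)-dimensional components of the fixed set.
We call the dimension \(r\) \emph{essential} if \(F^r\), together with its normal bundle, is not a boundary.
Components of inessential dimension can always be removed, and the involution bounds equivariantly precisely when no dimension is essential \cite{CF}.

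Assume that it does not bound, and let \(n\) be the largest essential dimension.
Then \(m\leq 5n/2\) by Boardman's Five-Halves Theorem (see \cite{Boardman}, \cite[\S5]{KS}).
When \(n\) is the only essential dimension, Kosniowski and Stong \cite{KS} obtained the better bound \(m\leq 2n\).
This paper is about the next case.
For \(0\leq j<n\), the problem is to compute
\[
B(j,n)=\sup\{\dim M \mid \text{the essential dimensions of \(M\) are \(j\) and \(n\)}\}.
\]

Pergher and Stong \cite{PS} solved it for \(j=0\).
Writing \(d=2^pq\) with \(q\) odd, they found that \(B(0,d)\) is the number
\[
\sigma(d)=
\begin{cases}
2d+p+1-q & \text{if \(p\leq q+1\),}\\
2d+2^{p-q} & \text{if \(p\geq q\).}
\end{cases}
\]
Multiplying their examples by the square of a nonbounding \(j\)-manifold, with the involution exchanging the factors, one sees that \(B(j,n)\geq \sigma(n-j)+2j\) for \(j\neq 1,3\).
The question is whether one can do better than such products.
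Our main result shows that usually one cannot, but that sometimes one can.

\begin{theorem*}
Let \(d=2^pq\), where \(q\) is a positive odd integer.
\begin{enumerate}[(i)]
\item If \(q\geq 2^p+p-2\), then for every \(j\geq 0\) we have
\[
B(j,j+d)\leq \sigma(d)+2j,
\]
with equality whenever \(j\neq 1,3\).

\item For every \(d\) there is an integer \(\mu(d)\) such that \(B(j,j+d)\leq \mu(d)+2j\) for all \(j\), with equality for all large \(j\).

\item If \(d\geq 4\) is a power of two, then \(\mu(d)\geq 3d-1>\sigma(d)\).
\end{enumerate}
\end{theorem*}

The condition in (i) holds when \(d\) is not divisible by \(4\).
It holds for all \(d\) not divisible by \(8\) except \(4\) and \(12\), and it excludes at most \(4\sqrt{x}\) values \(d\leq x\).
For instance \(B(j,n)=n+j+1\) whenever \(n-j\) is odd.
For the excluded values of \(d\) we give explicit bounds for \(\mu(d)\), but we do not determine it.

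The method also applies to any number of components.
It shows that the constant \(5/2\) in Boardman's theorem can be approached, as \(n\) grows, only if the dimensions of the components spread apart.

\begin{theorem*}
If \(n\) is essential and all essential dimensions lie between \(n-d\) and \(n\), then
\[
m\leq 2n+\frac{d(d-1)}{2}.
\]
\end{theorem*}

The proofs rely on the fixed point formula of \cite{KS}, which turns the problem into one of interpolation: we need a symmetric polynomial of small degree which computes a prescribed characteristic number of \(F^j\), and vanishes to high order along \(F^n\).
A standard device is to replace the powers of a variable \(x\) with the polynomials \((x^2+x)^i\) and \(x(x^2+x)^i\); see \cite{KS}, and \cite{Haution} for a version valid at every prime.
When these are inserted in monomial symmetric functions, each factor of the second kind wastes one degree, so that the loss grows with \(j\).
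We insert them in a determinant instead.
After division by the Vandermonde determinant, the loss depends only on the difference between the numbers of rows of the two kinds.

Two further steps make the bound exact.
We extract a \(q\)-th root of the total Stiefel--Whitney class, which has the effect of replacing the gap \(d\) with \(2^p\).
We then adjust the order of vanishing using the classes of Pergher and Stong.\\

\textbf{Relation to earlier work.}
After \cite{PS}, the case \(j=1\) was settled by Kelton \cite{Kelton}, and the case \(j=2\) by Figueira and Pergher \cite{FP}.
For \(j=3\) the number \(B(j,n)\) is computed in \cite{BDP} when \(n\) is even, and up to an error of one in \cite{BP} when \(n\) is odd.
The case \(j=4\) is treated by Nath and Nath \cite{NN}, and the case \(j=n-1\) in \cite{PF}.
The results for \(j\leq 4\) require no arithmetic condition on \(n-j\).

For general \(j\), bounds were known under assumptions on the manifold \(F^j\).
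Pergher \cite{Pergher} proved that \(m\leq\sigma(n-j)+2j+1\) when \(F^j\) is indecomposable.
Desideri and Pergher \cite{DP} assume that \(F^j\) does not bound as a manifold, and allow components of lower dimension.
Their bound exceeds \(\sigma(n-j)+2j\) by the decomposability degree of \(F^j\), which can be as large as \(j/2\).

\section{Localization}

Manifolds are closed, smooth and of pure dimension, but need not be connected.
Cohomology has coefficients in \(\Fd\), and \(\Nn\) contains \(0\).
We write \(\binom{h}{2}=h(h-1)/2\) for every \(h\in\Zz\), so that \(\binom{h}{2}=\binom{1-h}{2}\).

In this section we fix a manifold \(M\) of dimension \(m\) with a smooth involution.

\begin{para}
\label{p:essential}
Let \(T_r\) and \(N_r\) be the tangent and normal bundles of \(F^r\).
By \cite{CF}, the dimension \(r\) is essential if and only if some polynomial in the Stiefel--Whitney classes of \(T_r\) and \(N_r\) takes a nonzero value on \([F^r]\).

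If \((F^r,N_r)\) is the boundary of a vector bundle \(E\), we may replace a tubular neighborhood of \(F^r\) with the sphere bundle of \(E\), carrying the antipodal involution.
This removes \(F^r\) and leaves the rest of the fixed set unchanged.
So it would make no difference to require, in the definition of \(B(j,n)\), that the fixed set be exactly \(F^j\sqcup F^n\).
\end{para}

\begin{para}(See \cite{KS}.)
\label{p:KS}
Let \(Q\in\Fd[x_1,\dots,x_m]\) be a symmetric polynomial of degree \(<m\), not necessarily homogeneous.
The Kosniowski--Stong formula states that
\[
\sum_r \Big\langle \frac{Q(z_1,\dots,z_r,1+y_1,\dots,1+y_{m-r})}{(1+y_1)\cdots(1+y_{m-r})},[F^r]\Big\rangle=0,
\]
where the \(z_i\) and the \(y_i\) are the Stiefel--Whitney roots of \(T_r\) and \(N_r\), respectively.
By \rref{p:essential} only the essential dimensions contribute to the sum.
\end{para}

\begin{para}
\label{p:root}
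For a commutative \(\Fd\)-algebra \(A\), consider the multiplicative group \(U(A)=1+XA[[X]]\).
Let \(q\) be a positive odd integer, and \(w=\sum_i w_iX^i\in U(A)\).
The \(X^i\)-coefficient of \(w^q\) is the sum of \(w_i\) and a polynomial in \(w_1,\dots,w_{i-1}\).
Hence \(w\) has a unique \(q\)-th root \(w^{1/q}\in U(A)\).
Its \(X^i\)-coefficient is a universal polynomial in the \(w_l\), homogeneous of degree \(i\) if \(w_l\) is given the degree \(l\).
By uniqueness, taking \(q\)-th roots commutes with products, with algebra morphisms, and with the substitution of
\[
\overline{X}=\frac{X}{1+X}
\]
for \(X\).
We will use the identity
\begin{equation}
\label{eq:bar}
1+(1+y)X=(1+X)(1+y\overline{X}).
\end{equation}
\end{para}

\begin{para}
\label{p:Lambda}
Let \(\Lambda=\Fd[e_1,e_2,\dots]\), where \(e_i\) has degree \(i\).
The \emph{degree} \(\deg P\) of an element \(P\in\Lambda\) is the largest degree of its nonzero homogeneous components.
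For \(w\in U(A)\), we denote by \(P(w)\in A\) the value of \(P\) at \(e_i=w_i\).
For any \(c\in\Zz\), the functions
\[
w\mapsto P((1+X)^cw) \quad\text{and}\quad w\mapsto P(w^{1/q})
\]
are again given by elements of \(\Lambda\), of degree at most \(\deg P\).
\end{para}

\begin{para}
The \emph{order} \(\ord G\) of an element \(G\) of a graded polynomial ring over \(\Fd\) is the smallest degree of its nonzero homogeneous components, with \(\ord 0=\infty\).
The component of that degree is the \emph{initial form} of \(G\).
Under multiplication, orders add and initial forms multiply.
\end{para}

\begin{definition}
Let \(R=\Fd[t_1,t_2,\dots,u_1,u_2,\dots]\), where \(t_i\) and \(u_i\) have degree \(i\), and denote by \(R_j\) its homogeneous component of degree \(j\).
Set \(t_0=u_0=1\), and \(t(X)=\sum_i t_iX^i\), \(u(X)=\sum_i u_iX^i\).
For each \(c\in\Zz\) we define a ring morphism
\[
\rho_c\colon\Lambda\to R,\qquad P\mapsto P\big(t(X)\,u(\overline{X})\,(1+X)^c\big).
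\]
\end{definition}

\begin{proposition}
\label{prop:test}
Let \(q\) be a positive odd integer and \(n\in\Nn\).
Assume that the essential dimensions of \(M\) are the integers \(n-qc\), for \(c\) in a subset \(I\subset\Zz\).
Let \(c_0\in I\), and \(j=n-qc_0\).
Then there is \(G\in R_j\) with the following property: if \(P\in\Lambda\) satisfies
\[
\ord(\rho_{c_0}(P)-G)>j
\quad\text{and}\quad
\ord\rho_c(P)>n-qc \ \text{ for all \(c\in I\smallsetminus\{c_0\}\)},
\]
then \(m\leq\deg P\).
\end{proposition}
\begin{proof}
For a vector bundle \(E\), write \(w_E(X)=\sum_i w_i(E)X^i\).
For each essential \(r\), let \(\kappa_r\colon R\to H^*(F^r)\) be the ring morphism sending \(t(X)\) to \(w_{T_r}(X)^{1/q}\) and \(u(X)\) to \(w_{N_r}(X)^{1/q}\).
It is graded by \rref{p:root}.
Taking \(q\)-th powers, we see that its image contains the Stiefel--Whitney classes of \(T_r\) and \(N_r\).
Since \(j\) is essential, we may choose \(G\in R_j\) such that \(\langle\kappa_j(G),[F^j]\rangle=1\).

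Let \(P\) be as in the statement.
By \rref{p:Lambda}, the symmetric polynomial
\[
Q=P\Big(\Big((1+X)^{n-m}\prod_{i=1}^m(1+x_iX)\Big)^{1/q}\Big)\in\Fd[x_1,\dots,x_m]
\]
has degree at most \(\deg P\).
Let \(r=n-qc\), where \(c\in I\).
By \eqref{eq:bar}, the substitution made in \rref{p:KS} sends \((1+X)^{n-m}\prod_i(1+x_iX)\) to
\[
w_{T_r}(X)\,w_{N_r}(\overline{X})\,(1+X)^{qc}.
\]
Therefore it sends \(Q\) to \(\kappa_r(\rho_c(P))\).
If \(\deg P<m\), we obtain
\[
\sum_{c\in I}\big\langle \kappa_{n-qc}(\rho_c(P))\cdot w(N_{n-qc})^{-1},[F^{n-qc}]\big\rangle=0.
\]
The terms with \(c\neq c_0\) vanish for dimensional reasons.
The remaining term equals \(\langle\kappa_j(G),[F^j]\rangle=1\), a contradiction.
\end{proof}

\section{Factorial Schur polynomials}

In this section we write \(\phi(x)=x(x+1)\in\Fd[x]\), and denote by \(\Delta(x)=\prod_{i<l}(x_i+x_l)\) the Vandermonde determinant of a finite family of variables \(x=(x_i)\).

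\begin{para}(See \cite[I.3]{Macdonald}.)
\label{p:Schur}
Let \(z=(z_1,\dots,z_a)\).
For a partition \(\lambda\) with at most \(a\) parts, padded with zeroes, the Schur polynomial is
\[
s_\lambda(z)=\det\big(z_l^{\lambda_i+a-i}\big)_{1\leq i,l\leq a}\big/\Delta(z).
\]
It is homogeneous of degree \(|\lambda|=\sum_i\lambda_i\).
These polynomials form a basis of the symmetric polynomials in \(z\) over \(\Fd\).
\end{para}

\begin{definition}
\label{def:S}
Let \(a,b\in\Nn\), and let \(\lambda,\nu\) be partitions with at most \(a\) and \(b\) parts, respectively.
Set \(\alpha_i=\lambda_i+a-i\) for \(1\leq i\leq a\), and \(\beta_i=\nu_i+b-i\) for \(1\leq i\leq b\).
Let \(f_1,\dots,f_{a+b}\in\Fd[x]\) be the polynomials
\[
\phi^{\alpha_1},\dots,\phi^{\alpha_a},\ x\phi^{\beta_1},\dots,x\phi^{\beta_b}.
\]
We define
\[
S_{\lambda,\nu}=\det\big(f_i(x_l)\big)_{1\leq i,l\leq a+b}\big/\Delta(x)\in\Fd[x_1,\dots,x_{a+b}].
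\]
\end{definition}

The determinant vanishes when two variables are equal, so \(S_{\lambda,\nu}\) is indeed a polynomial.
It is symmetric, because so are the numerator and denominator over \(\Fd\).
(It is a factorial Schur polynomial in the sense of \cite[6th variation]{Macdonald-var}, for the sequence of parameters \(0,1,0,1,\dots\).)

\begin{para}
\label{p:deg_S}
Set \(j=|\lambda|+|\nu|\), and
\[
E=\sum_i\alpha_i+\sum_i\beta_i=j+\binom{a}{2}+\binom{b}{2}.
\]
The degrees of the polynomials \(f_i\) add up to \(2E+b\).
Thus
\[
\deg S_{\lambda,\nu}\leq 2E+b-\binom{a+b}{2}=2j+\binom{b-a+1}{2}.
\]
\end{para}

\begin{lemma}
\label{lemm:order}
In the situation of \rref{def:S}, let \(j=|\lambda|+|\nu|\).
For an integer \(c\) with \(-b\leq c\leq a\), set
\[
S^{(c)}_{\lambda,\nu}=S_{\lambda,\nu}(z_1,\dots,z_{a-c},1+y_1,\dots,1+y_{b+c})\in\Fd[z,y].
\]
Then
\[
\ord S^{(c)}_{\lambda,\nu}\geq j+c(a-b-c)+\max(0,-c),
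\]
and the initial form of \(S^{(0)}_{\lambda,\nu}\) is \(s_\lambda(z)s_\nu(y)\).
\end{lemma}
\begin{proof}
The substitution sends \(\Delta(x)\) to \(\Delta(z)\Delta(y)\prod_{i,l}(1+z_i+y_l)\).
This polynomial has initial form \(\Delta(z)\Delta(y)\), and order \(\binom{a-c}{2}+\binom{b+c}{2}\).

Let us turn to the numerator.
We have \(\phi(z_l)=z_l(1+z_l)\) and \(\phi(1+y_l)=y_l(1+y_l)\).
So the initial forms of the entries of the matrix are
\[
\begin{pmatrix}
z_l^{\alpha_i} & y_l^{\alpha_i}\\[2pt]
z_l^{\beta_i+1} & y_l^{\beta_i}
\end{pmatrix},
\]
where the upper blocks have \(a\) rows, and the left blocks have \(a-c\) columns.
A term in the expansion of the determinant has order \(E+e\), where \(E\) is as in \rref{p:deg_S}, and \(e\) is the number of its factors taken from the lower left block.
At most \(a\) of the left columns can be matched with upper rows, hence \(e\geq\max(0,-c)\).
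The inequality follows, since
\[
E-\binom{a-c}{2}-\binom{b+c}{2}=j+c(a-b-c).
\]

Now let \(c=0\).
The terms with \(e=0\) are those using only the two diagonal blocks.
So the component of degree \(E\) of the numerator is \(\det(z_l^{\alpha_i})\cdot\det(y_l^{\beta_i})\), which is nonzero.
Dividing by \(\Delta(z)\Delta(y)\) gives the last statement.
\end{proof}

\begin{proposition}
\label{prop:interpolation}
Let \(j,C\in\Nn\) and \(h,c_0\in\Zz\), and let \(G\in R_j\).
Then there is \(P\in\Lambda\) such that
\begin{enumerate}[(i)]
\item \(\deg P\leq 2j+\binom{h}{2}\),
\item \(\ord(\rho_{c_0}(P)-G)>j\),
\item \(\ord\rho_{c_0-c}(P)\geq j+c(h-c)\) for \(1\leq c\leq C\),
\item \(\ord\rho_{c_0+c}(P)\geq j+c(1-h-c)\) for \(1\leq c\leq C\).
\end{enumerate}
\end{proposition}
\begin{proof}
Let \(L\geq j\) be an integer larger than all the right-hand sides in (iii) and (iv).
Choose integers \(a,b\geq L+C\) such that \(b-a=h-1\).
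For \(|c|\leq C\), let
\[
\pi_c\colon R\to\Fd[z_1,\dots,z_{a-c},y_1,\dots,y_{b+c}]
\]
be the graded ring morphism sending \(t(X)\) to \(\prod_l(1+z_lX)\) and \(u(X)\) to \(\prod_l(1+y_lX)\).
Each of the two families contains at least \(L\) variables, so \(\pi_c\) is injective in degrees \(\leq L\).

By \rref{p:Schur}, the polynomial \(\pi_0(G)\) is a sum of products \(s_\lambda(z)s_\nu(y)\) with \(|\lambda|+|\nu|=j\).
Let \(S\) be the sum of the corresponding polynomials \(S_{\lambda,\nu}\).
Expressing \(S\) in terms of the elementary symmetric polynomials, we find \(Q\in\Lambda\) such that \(\deg Q\leq\deg S\) and \(S=Q(\prod_l(1+x_lX))\).
Define \(P\in\Lambda\) by
\[
P(w)=Q\big((1+X)^{b-c_0}w\big).
\]
Then (i) follows from \rref{p:Lambda} and \rref{p:deg_S}.
For \(|c|\leq C\), we have by \eqref{eq:bar}
\begin{align*}
\pi_c(\rho_{c_0+c}(P))
&=Q\Big((1+X)^{b+c}\prod_{l=1}^{a-c}(1+z_lX)\prod_{l=1}^{b+c}(1+y_l\overline{X})\Big)\\
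&=S(z_1,\dots,z_{a-c},1+y_1,\dots,1+y_{b+c}).
\end{align*}
We apply \rref{lemm:order}, where \(a-b=1-h\).
For \(c=0\), this polynomial differs from \(\pi_0(G)\) by terms of degree \(>j\).
For \(c>0\) its order is at least \(j+c(1-h-c)\), and for \(c<0\) its order is at least
\[
j+c(1-h-c)-c=j+|c|(h-|c|).
\]
Since \(\pi_c\) is injective in degrees \(\leq L\), this proves (ii), (iv) and (iii), respectively.
\end{proof}

\section{Upper bounds}

In this section \(M\) is again a manifold of dimension \(m\) with a smooth involution.
The case \(q=1\) of the next statement is the second theorem of the introduction.

\begin{theorem}
\label{th:spread}
Let \(q\) be a positive odd integer, and \(D\in\Nn\).
Assume that \(n\) is an essential dimension of \(M\), and that every essential dimension is of the form \(n-qc\) with \(0\leq c\leq D\).
Then
\[
m\leq 2n+\binom{k}{2},\quad\text{where \(k=\max(0,D+1-q)\)}.
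\]
\end{theorem}
\begin{proof}
Let \(G\in R_n\) be given by \rref{prop:test} for \(c_0=0\).
Apply \rref{prop:interpolation} to \(G\), with \(j=n\), \(c_0=0\), \(C=D\) and \(h=1-k\).
The resulting element \(P\) has degree at most \(2n+\binom{k}{2}\), and satisfies \(\ord(\rho_0(P)-G)>n\).
For \(1\leq c\leq D\) we have \(k-c\geq 1-q\), and so
\[
\ord\rho_c(P)\geq n+c(k-c)>n-qc.
\]
Therefore \(m\leq\deg P\) by \rref{prop:test}.
\end{proof}

When there are only two essential dimensions, we will instead start from a characteristic number of the smaller component.
For this we need the following classes, which are those of \cite{PS} written in the present notation.

\begin{definition}
For \(i\geq 1\), let \(W_i\in\Lambda\) be the element such that \(W_i(w)\) is the \(X^i\)-coefficient of \((1+X)^{\lfloor i/2\rfloor}w\).
Its degree is \(i\).
\end{definition}

\begin{lemma}
\label{lemm:W}
We have \(\ord\rho_0(W_i)\geq\lceil i/2\rceil\) for all \(i\geq 1\).
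If \(D=2^p\), then \(\rho_D(W_i)\) has constant term \(1\) for \(i=2D-1\), and for \(i=2(D-2^e)\) with \(0\leq e<p\).
\end{lemma}
\begin{proof}
The coefficient of \(t_ku_l\) in \(\rho_0(W_i)\) is the \(X^i\)-coefficient of
\[
X^{k+l}(1+X)^{\lfloor i/2\rfloor-l}.
\]
If \(k+l<\lceil i/2\rceil\), then \(l\leq\lfloor i/2\rfloor\), and this is a polynomial of degree \(k+\lfloor i/2\rfloor<i\).
The first statement follows.

The constant term of \(\rho_D(W_i)\) is the class modulo \(2\) of \(\binom{D+\lfloor i/2\rfloor}{i}\).
For \(i=2D-1\) this binomial coefficient equals \(1\).
For \(i=2(D-2^e)\) it equals \(\binom{2D-2^e}{2^e}\), which is odd by Lucas's theorem, because \(2^e\) occurs in the binary expansion of \(2^{p+1}-2^e\).
\end{proof}

\begin{theorem}
\label{th:two}
Let \(0\leq j<n\), and write \(n-j=2^pq\) with \(q\) odd.
Assume that \(j\) is an essential dimension of \(M\), and that every essential dimension belongs to \(\{j,n\}\).
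Then
\[
m\leq 2n+p+1-q+\binom{k}{2},\quad\text{where \(k=\max(1,2^p+p-1-q)\)}.
\]
In particular \(m\leq 2n+p+1-q\) when \(q\geq 2^p+p-2\).
\end{theorem}
\begin{proof}
Set \(D=2^p\), so that \(j=n-qD\).
Let \(G\in R_j\) be given by \rref{prop:test} for \(c_0=D\).
Apply \rref{prop:interpolation} to \(G\), with \(c_0=C=D\) and \(h=2D-k\).
As
\[
\binom{2D-k}{2}=(2D-1)(D-k)+\binom{k}{2},
\]
we obtain \(P_0\in\Lambda\) such that \(\ord(\rho_D(P_0)-G)>j\), and
\[
\deg P_0\leq 2j+(2D-1)(D-k)+\binom{k}{2},\qquad \ord\rho_0(P_0)\geq j+D(D-k).
\]
The integer \(l=k-(D+p-1-q)\) is nonnegative, and satisfies \(D-k+l=q+1-p\).
Consider the element
\[
P=P_0\cdot(W_{2D-1})^l\cdot\prod_{e=0}^{p-1}W_{2(D-2^e)}\in\Lambda.
\]
By \rref{lemm:W}, the morphism \(\rho_D\) sends each factor other than \(P_0\) to a polynomial with constant term \(1\).
Hence \(\ord(\rho_D(P)-G)>j\).

Note that \(\sum_{e=0}^{p-1}(D-2^e)=(p-1)D+1\), including when \(p=0\).
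Using \rref{lemm:W} again, we find that
\[
\ord\rho_0(P)\geq j+D(q+1-p)+(p-1)D+1=n+1.
\]
Thus \rref{prop:test} applies, and yields
\begin{align*}
m\leq\deg P
&\leq 2j+(2D-1)(q+1-p)+\binom{k}{2}+2(p-1)D+2\\
&=2n+p+1-q+\binom{k}{2}.\qedhere
\end{align*}
\end{proof}

\section{Lower bounds}

\begin{para}
\label{p:bordism}
By \cite{Thom}, the unoriented bordism ring \(\Bord\) is a polynomial \(\Fd\)-algebra on classes \([Y_r]\), where \(Y_r\) is a manifold of dimension \(r\), and \(r\) runs over the positive integers such that \(r+1\) is not a power of two.
In particular, nonbounding manifolds exist in all dimensions other than \(1\) and \(3\).
Denoting by \(\psi_r(E)\) the sum of the \(r\)-th powers of the Stiefel--Whitney roots of a vector bundle \(E\), we have \(\langle\psi_r(TY_r),[Y_r]\rangle=1\).

Let \(\Fix=\Bord_*(BO)\) be the bordism ring of pairs \((F,E)\), where \(E\) is a stable vector bundle over a manifold \(F\), graded by the dimension of \(F\).
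It is a polynomial \(\Bord\)-algebra on the classes \([\RP^r,\gamma]\) for \(r\geq 1\), where \(\gamma\) is the tautological line bundle (see \cite{CF,Boardman}).
In particular \(\Fix\) is a domain.
\end{para}

\begin{definition}
The \emph{fixed class} of a manifold \(M\) with an involution is
\[
\Phi(M)=\sum_r[F^r,N_r]\in\Fix.
\]
\end{definition}

The essential dimensions of \(M\) are the degrees of the nonzero homogeneous components of \(\Phi(M)\).
The fixed class is additive for disjoint unions, and multiplicative for products equipped with the diagonal involution.

\begin{para}
\label{p:twist}
For a manifold \(Y\), let \(\Sigma(Y)\) be the manifold \(Y\times Y\) with the involution exchanging the factors.
Its fixed class is \(\delta(Y)=[Y,TY]\).
This defines an injective morphism of graded rings \(\delta\colon\Bord\to\Fix\), whose image we denote by \(K\).

Take for \(Y\) a nonbounding manifold of dimension \(i\).
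As \(\Fix\) is a domain, multiplication by \(\Sigma(Y)\) increases each essential dimension by \(i\).
Therefore
\begin{equation}
\label{eq:shift}
B(j+i,n+i)\geq B(j,n)+2i\quad\text{for all \(i\in\Nn\smallsetminus\{1,3\}\)}.
\end{equation}
\end{para}

\begin{para}
\label{p:Gamma}
We recall a construction of Conner and Floyd.
Let \(\tau\) be an involution of a manifold \(M\) with fixed set \(F\) and normal bundle \(N\).
Let \(\Gamma M\) be the quotient of \(M\times S^1\) by \((x,\zeta)\sim(\tau x,-\zeta)\), with the involution induced by \((x,\zeta)\mapsto(x,\overline{\zeta})\).
Its fixed set consists of a copy of \(M\) with trivial normal bundle, and a copy of \(F\) with normal bundle \(N\oplus 1\).
So if \(M\) bounds as a manifold, we have
\[
\Phi(\Gamma M)=\Phi(M)\quad\text{and}\quad\dim\Gamma M=\dim M+1.
\]
\end{para}

\begin{para}
\label{p:proj}
For \(r\geq 1\), consider the linear involution of \(\RP^{2r}\) fixing \(\RP^r\sqcup\RP^{r-1}\).
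Its fixed class is \(v_r=g_r+g_r'\), where
\[
g_r=[\RP^r,\gamma^{\oplus r}]\quad\text{and}\quad g_r'=[\RP^{r-1},\gamma^{\oplus(r+1)}]
\]
have degrees \(r\) and \(r-1\).
\end{para}

\begin{lemma}
\label{lemm:independent}
The elements \(g_r\), for \(r\geq 1\), are algebraically independent over \(K\).
\end{lemma}
\begin{proof}
To a pair \((F,E)\) with \(\dim F=r\), let us associate the values of \(\psi_r(TF)\) and \(\psi_r(E)\) on \([F]\).
This gives a linear map to \(\Fd^2\), defined on the component of degree \(r\) of \(\Fix\), which vanishes on decomposable elements.
It sends \(g_r\) to \((r+1,r)\), that is, to \((1,0)\) or \((0,1)\).
When \(r+1\) is not a power of two, it sends \(\delta(Y_r)\) to \((1,1)\).
So the elements \(g_r\) and \(\delta(Y_r)\) are linearly independent modulo decomposables, and thus are part of a system of polynomial generators of the \(\Fd\)-algebra \(\Fix\).
The lemma follows, since the elements \(\delta(Y_r)\) generate \(K\).
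\end{proof}

The square of a manifold with involution carries two natural involutions: the diagonal one, and the exchange of the factors.
The next construction plays them against each other.

\begin{lemma}
\label{lemm:doubling}
Let \(p\in\Nn\), and let \(J\) be a set of \(2^p\) positive integers.
Then there are \(n\in\Nn\) and a manifold \(M\) of dimension \(2n+2^p-1\) with an involution such that
\[
\Phi(M)=\sum_{r\in J}k_r\,v_r^{2^p},
\]
where each \(k_r\in K\) is homogeneous of degree \(n-2^pr\), and the \(k_r\) are not all zero.
\end{lemma}
\begin{proof}
We use induction on \(p\).
When \(p=0\) and \(J=\{r\}\), take \(M=\RP^{2r}\) and \(n=r\).

Now let \(J\) have \(2^{p+1}\) elements, and split it into two sets \(J_1,J_2\) with \(2^p\) elements.
Let \(M_1,n_1\) and \(M_2,n_2\) be given by induction for these sets.
Writing \(\epsilon=2^p-1\), we have \(\dim M_i=2n_i+\epsilon\).
If the manifold \(M_1\) bounds, set
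\[
Z=M_1\times M_1\quad\text{and}\quad n=2n_1,
\]
so that \(\Phi(Z)=\Phi(M_1)^2\).
Otherwise, set
\[
Z=\big(\Sigma(M_1)\times M_2\times M_2\big)\sqcup\big(\Sigma(M_2)\times M_1\times M_1\big)
\quad\text{and}\quad n=2n_1+2n_2+\epsilon,
\]
so that \(\Phi(Z)=\delta(M_1)\Phi(M_2)^2+\delta(M_2)\Phi(M_1)^2\), with \(\delta(M_1)\neq 0\).

In both cases \(\Phi(Z)=\sum_{r\in J}k_rv_r^{2^{p+1}}\), with \(k_r\in K\) homogeneous of degree \(n-2^{p+1}r\).
The \(k_r\) are not all zero, because \(K\) is a domain and \(J_1\cap J_2=\varnothing\).
In both cases \(\dim Z=2n+2\epsilon\), and \(Z\) bounds as a manifold (in the second case it consists of two copies of the same manifold).
By \rref{p:Gamma} we may take \(M=\Gamma Z\), whose dimension is \(2n+2\epsilon+1=2n+2^{p+1}-1\).
\end{proof}

\begin{proposition}
\label{prop:power}
Let \(d=2^p\) with \(p\geq 1\).
Then \(B(j,j+d)\geq 3d-1+2j\) for some \(j\in\Nn\).
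\end{proposition}
\begin{proof}
Let \(M\) and \(n\) be as in \rref{lemm:doubling}.
By \rref{p:proj} we have
\[
\Phi(M)=\sum_{r\in J}k_r\,g_r^{d}+\sum_{r\in J}k_r\,(g_r')^{d},
\]
where the two sums are homogeneous of degrees \(n\) and \(j=n-d\).
The first one is nonzero by \rref{lemm:independent}.
If the second one vanished, then \(n\) would be the only essential dimension, and \rref{th:spread} with \(D=0\) would give \(\dim M\leq 2n\).
But \(\dim M=2n+d-1>2n\).
So the essential dimensions of \(M\) are \(j\) and \(n\), and \(\dim M=3d-1+2j\).
\end{proof}

\section{Applications}

We can now prove the first theorem of the introduction.
In this section \(d=2^pq\), where \(q\) is a positive odd integer.

\begin{para}
\label{p:PS}
Pergher and Stong \cite{PS} constructed an involution of a manifold of dimension \(\sigma(d)\) whose fixed set consists of a point and a manifold of dimension \(d\).
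The dimension \(0\) is essential.
So is \(d\), as otherwise \rref{th:spread} would give \(\sigma(d)\leq 0\).
Thus by \eqref{eq:shift}
\[
B(j,j+d)\geq\sigma(d)+2j\quad\text{for all \(j\neq 1,3\)}.
\]
\end{para}

\begin{corollary}
\label{cor:exact}
Assume that \(q\geq 2^p+p-2\).
Then \(B(j,j+d)\leq\sigma(d)+2j\) for all \(j\in\Nn\), with equality when \(j\neq 1,3\).
\end{corollary}
\begin{proof}
The assumption implies that \(p\leq q+1\), so that \(\sigma(d)=2d+p+1-q\).
It remains to combine \rref{th:two} with \rref{p:PS}.
\end{proof}

\begin{example}
Assume that \(n-j\) is odd.
Then \(B(j,n)\leq n+j+1\): the codimension of \(F^n\) is at most \(j+1\), however large \(n\) is.
This is the ``small codimension phenomenon'' observed in \cite{BDP} for \(j=3\).

Here equality holds for every \(j\), as shown by the linear involution of \(\RP^{n+j+1}\) fixing \(\RP^j\sqcup\RP^n\).
Indeed, over each of these two components, the sum of the first Stiefel--Whitney classes of the tangent and normal bundles is \((n+j+2)w_1(\gamma)=w_1(\gamma)\).
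Its top power is nonzero, so both dimensions are essential.
\end{example}

\begin{example}
Let \(j\neq 1,3\).
Then
\[
B(j,n)=
\begin{cases}
(3n+j)/2+2 & \text{if \(n-j\equiv 2 \pmod 4\),}\\
(7n+j)/4+3 & \text{if \(n-j\equiv 4 \pmod 8\) and \(n-j\geq 20\).}
\end{cases}
\]
\end{example}

\begin{remark}
If the assumption of \rref{cor:exact} fails, then \(q<2^{p+1}\).
So for a given \(p\), it fails for at most \(\min(2^p,x/2^p)\) integers \(d\leq x\).
Summing over \(p\), we find at most \(4\sqrt{x}\) exceptions \(d\leq x\).
\end{remark}

\begin{corollary}
\label{cor:stable}
For every \(d\geq 1\), the number
\[
\mu(d)=\sup_{j\in\Nn}\big(B(j,j+d)-2j\big)
\]
is finite, and \(B(j,j+d)=\mu(d)+2j\) for all large \(j\).
We have
\[
\sigma(d)\leq\mu(d)\leq 2d+\binom{\max(0,2^p+1-q)}{2}.
\]
If \(d\geq 4\) is a power of two, then \(\mu(d)\geq 3d-1>\sigma(d)\).
\end{corollary}
\begin{proof}
The displayed inequalities follow from \rref{p:PS}, and from \rref{th:spread} with \(D=2^p\).
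So the supremum is attained at some \(j_0\), and then at every \(j\geq j_0+4\) by \eqref{eq:shift}.
If \(d\geq 4\) is a power of two, then \(\sigma(d)=5d/2<3d-1\), and we conclude by \rref{prop:power}.
\end{proof}

\begin{remark}
The value of \(\mu(d)\) remains open when \(q<2^p+p-2\).
For the two such integers not divisible by \(8\), we obtain \(11\leq\mu(4)\leq 14\) and \(24\leq\mu(12)\leq 25\), whereas \(\sigma(4)=10\) and \(\sigma(12)=24\).
\end{remark}

\begin{thebibliography}{BDP12}

\bibitem[BDP12]{BDP}
E.~M. Barbaresco, P.~E. Desideri and P.~L.~Q. Pergher,
\emph{Involutions whose fixed set has three or four components: a small codimension phenomenon},
Math. Scand. \textbf{110} (2012), 223--234.

\bibitem[BP18]{BP}
E.~M. Barbaresco and P.~L.~Q. Pergher,
\emph{Involutions fixing \(F^n\cup F^3\)},
Indag. Math. \textbf{29} (2018), 807--818.

\bibitem[Boa67]{Boardman}
J.~M. Boardman,
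\emph{On manifolds with involution},
Bull. Amer. Math. Soc. \textbf{73} (1967), 136--138.

\bibitem[CF64]{CF}
P.~E. Conner and E.~E. Floyd,
\emph{Differentiable periodic maps},
Ergeb. Math. Grenzgeb. 33, Springer, 1964.

\bibitem[DP14]{DP}
P.~E. Desideri and P.~L.~Q. Pergher,
\emph{Improvements of the Five Halves Theorem of J.~Boardman with respect to the decomposability degree},
Asian J. Math. \textbf{18} (2014), 427--438.

\bibitem[FP08]{FP}
F.~G. Figueira and P.~L.~Q. Pergher,
\emph{Bounds on the dimension of manifolds with involution fixing \(F^n\cup F^2\)},
Glasg. Math. J. \textbf{50} (2008), 595--604.

\bibitem[Hau24]{Haution}
O.~Haution,
\emph{Actions of diagonalizable \(p\)-groups and Chern numbers modulo \(p\)},
arXiv preprint, 2024.

\bibitem[Kel04]{Kelton}
S.~M. Kelton,
\emph{Involutions fixing \(\RP^j\cup F^n\)},
Topology Appl. \textbf{142} (2004), 197--203; part II, ibid. \textbf{149} (2005), 217--226.

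\bibitem[KS78]{KS}
C.~Kosniowski and R.~E. Stong,
\emph{Involutions and characteristic numbers},
Topology \textbf{17} (1978), 309--330.

\bibitem[Mac92]{Macdonald-var}
I.~G. Macdonald,
\emph{Schur functions: theme and variations},
S\'em. Lothar. Combin. \textbf{28} (1992), 5--39.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald,
\emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.

\bibitem[NN23]{NN}
Arijit Nath and Avijit Nath,
\emph{Determination of bounds on the dimension of manifolds with involutions fixing \(F^n\cup F^4\)},
arXiv:2311.15893.

\bibitem[Per12]{Pergher}
P.~L.~Q. Pergher,
\emph{Involutions fixing \(F^n\cup\{\text{Indecomposable}\}\)},
Canad. Math. Bull. \textbf{55} (2012), 164--171.

\bibitem[PF06]{PF}
P.~L.~Q. Pergher and F.~G. Figueira,
\emph{Two commuting involutions fixing \(F^n\cup F^{n-1}\)},
Geom. Dedicata \textbf{117} (2006), 181--193.

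\bibitem[PS01]{PS}
P.~L.~Q. Pergher and R.~E. Stong,
\emph{Involutions fixing \(\{\text{point}\}\cup F^n\)},
Transform. Groups \textbf{6} (2001), 79--86.

\bibitem[Tho54]{Thom}
R.~Thom,
\emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables},
Comment. Math. Helv. \textbf{28} (1954), 17--86.

\end{thebibliography}

\end{document}
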